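\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tmix}{T_{\mathrm{mix}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title{Supercritical lattice triangulations:\\ Symmetry breaking and mixing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each triangulation $\sigma$ of the integer points of an $n\times n$ square the weight $\lambda^{|\sigma|}$, where $|\sigma|$ is its total edge length. Caputo, Martinelli, Sinclair and Stauffer conjectured that for $\lambda>1$ the edge-flip Glauber dynamics needs $\exp(\Omega(n^3))$ steps to mix, and proved a lower bound of $\exp(\Omega(n))$. We prove this conjecture for the square: the mixing time is $\exp(\Theta(n^3))$ for every $\lambda>1$. Since it is $\exp(O(n^2))$ for $\lambda\le1$, the dynamics on the square has a phase transition exactly at $\lambda=1$. The cause is spontaneous symmetry breaking. Outside an event of probability $\exp(-\Omega(n^3))$, a random triangulation lies in one of two mirror-image phases, each with edges of macroscopic length throughout the square, and the phases differ in a positive fraction of all edges. The proof describes scaling limits of triangulations by families of disjoint segments. It does not require knowing the longest triangulations, or even their asymptotic length.
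\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{lattice triangulation} of an $m\times n$ rectangle is a triangulation whose vertex set consists of all integer points of the rectangle. These objects arise in discrete and algebraic geometry \cite{DRS}, and questions about their typical shape led to the study of random ones \cite{KZ,Welzl}. Caputo, Martinelli, Sinclair and Stauffer \cite{CMSS} introduced the Gibbs distribution $\mu(\sigma)\propto\lambda^{|\sigma|}$, where $|\sigma|$ is the sum of the $\ell_1$ lengths of the edges. They also studied its \emph{Glauber dynamics}, which flips one diagonal at a time.

Their simulations show a change of behavior at $\lambda=1$. Below this value the edges are short and look disordered. Above it they become long and align over large regions. The expected effect on the mixing time $\tmix$ is the central conjecture of their paper.

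\begin{conjecture}[{\cite[Conjecture 1.1]{CMSS}}]\label{conj}
On the $m\times n$ rectangle, \textup{(a)} $\tmix=O(mn(m+n))$ for each fixed $\lambda<1$, and \textup{(b)} $\tmix=\exp(\Omega(mn(m+n)))$ for each fixed $\lambda>1$.
\end{conjecture}

On the $n\times n$ square, the lower bound proved in \cite{CMSS} for $\lambda>1$ is $\exp(\Omega(n))$, and we know of no later improvement. The upper bound known to hold for all $\lambda\le1$ is $\exp(O(n^2))$ \cite{thin}. These two estimates do not show that anything happens to the dynamics at $\lambda=1$. Proving part (b), and describing the phases seen for $\lambda>1$, are open questions (2) and (4) of \cite[Section 7]{CMSS}.

The difficulty can be stated simply. For $\lambda>1$ the total length is of order $n^3$ while the entropy is of order $n^2$, so $\mu$ lives on triangulations of nearly maximal length. To find a bottleneck of the conjectured size, one has to show that certain triangulations fall short of the maximum by a constant factor. But the longest triangulations are not known, nor is their length to leading order. The bottlenecks in \cite{CMSS} avoid the issue by using ``herringbone'' configurations, made of independent strips of height one. Such a configuration can be undone strip by strip, and this limits the bound it gives.

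\subsection{Contributions}

Our main result proves Conjecture~\ref{conj}(b) for squares, with a matching upper bound.

\begin{theorem}\label{thm:mix}
There are absolute constants $C,\delta,n_0>0$ such that, for all $\lambda>1$, $n\ge n_0$ and $(1-\delta)n\le m\le n$, the Glauber dynamics on the $m\times n$ rectangle satisfies
\[
e^{-Cn^2}\lambda^{n^3/3000}\le\tmix\le e^{Cn^2}\lambda^{30n^3}.
\]
In particular, on the square $\tmix=\exp(\Theta(n^3))$ for every fixed $\lambda>1$. The lower bound holds for every Markov chain with stationary distribution $\mu$ that changes at most $\delta n^2$ edges in one step.
\end{theorem}

Thus $\log\tmix$ on the square is $O(n^2)$ for $\lambda\le1$ and of order $n^3$ for $\lambda>1$. Because the constants do not depend on $\lambda$, the theorem also applies very close to the critical point. It gives $\log\tmix=\Theta(n^3\log\lambda)$ as soon as $\lambda\ge1+C'/n$, for a large constant $C'$.

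The bottleneck separates two equilibrium phases. In Section~\ref{sec:order} we define two quantities $X_+(\sigma)$ and $X_-(\sigma)$, which are exchanged by reflection of the square. The first is the smallest weighted number of edges, divided by $n^2$, that cross a segment of positive slope and length at least $17n/12$. The weights lie in $[0,1]$ and discount crossings that are barely transversal or lie near an endpoint. The second is defined in the same way for negative slopes. So $X_+$ is small when some long segment of positive slope runs along the grain of the triangulation.

\begin{theorem}\label{thm:phases}
There is an absolute constant $c_0\in(0,1)$ with the following property. For $\lambda>1$ and $\e\in(0,c_0)$ there is $c>0$ such that, for all large $n$, a random triangulation $\sigma$ of the $n\times n$ square satisfies the following with probability at least $1-e^{-cn^3}$.
\begin{enumerate}
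\item[\textup{(a)}] Either $X_+(\sigma)\le\e$ and $X_-(\sigma)\ge c_0$, or $X_-(\sigma)\le\e$ and $X_+(\sigma)\ge c_0$. The two alternatives have the same probability.
\item[\textup{(b)}] $|\sigma|\ge(4/3-\e)n^3$.
\item[\textup{(c)}] Every axis-parallel lattice square of side at least $\e n$ in the region meets at least $\e^3n^2/4$ edges of length at least $\e^3n/10$.
\end{enumerate}
\end{theorem}

In the first phase, then, \emph{every} segment of negative slope and length at least $17n/12$ is crossed by at least $c_0n^2$ edges. Part (b) also shows that herringbone configurations, whose length is at most $(1+o(1))n^3$, have negligible weight.

Both theorems follow from a deterministic statement about nearly longest triangulations, Theorem~\ref{thm:det}. Its proof has three steps.

First, we define a constant $\kappa$ which measures how efficiently long edges can be packed into a strip. We do not compute it. Using the action of $GL_2(\Z)$, we show that the same efficiency can be achieved at all large scales and along the diagonal. This produces triangulations of length $(\frac43\kappa-o(1))n^3$.

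Second, we show that in a scaling limit the long edges merge into disjoint segments, which we call \emph{leaves}. The rescaled total length is at most $\kappa$ times the integral, over the unit square, of the length of the leaf through a point. The same $\kappa$ appears in both steps, so it cancels.

Third, we prove an inequality in plane geometry. If that integral is at least $\frac43-\frac1{2500}$, then there is a long segment crossing no leaf for exactly one sign of the slope.

We do not address Conjecture~\ref{conj}(a) or polynomial mixing at $\lambda=1$, and our proof of part (b) does not cover elongated rectangles.

\subsection{Related work}

Part (a) of Conjecture~\ref{conj} is proved in \cite{CMSS} for $\lambda\le1/8$, and in \cite{thin} for all $\lambda<1$ when $m$ is fixed. The latter uses the Lyapunov function of Stauffer \cite{Stauffer}, who showed that edge lengths have exponential tails whenever $\lambda<1$. His result and Theorem~\ref{thm:phases} together show that the mean edge length on the square is bounded for $\lambda<1$ and of order $n$ for $\lambda>1$. For $\lambda>1$ and $m\ll\sqrt n$, the bound $\tmix\ge\exp(\Omega(n^2/m))$ is proved in \cite[Theorem 6.2]{CMSS}. This locates the dynamical transition for rectangles of fixed height \cite{thin}, but says nothing about squares. Similar transitions have been studied for dyadic tilings and rectangular dissections \cite{CMR,CLS}.

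Several of our ingredients have precedents. The idea of looking for a bottleneck in the sign of the slope comes from \cite{CMSS}. Gluing rectangles to obtain a limiting constant is used by Kaibel and Ziegler \cite{KZ} to count triangulations. Our gluing needs an additional change of lattice basis, since the edges have to get longer as the region grows. Families of noncrossing chords appear as limits of triangulations of convex polygons in the work of Aldous \cite{Aldous}. Lemma~\ref{lem:two} rests on an ordering property of disjoint convex sets due to Guibas and Yao \cite{GY}. Finally, we use Anclin's bound \cite{Anclin} on the number of triangulations.

\section{The model}

\subsection{Lattice triangulations}

An \emph{edge} is a segment whose endpoints are in $\Z^2$ and which contains no other point of $\Z^2$. Two segments \emph{cross} if they are not parallel and meet at a point interior to both. We write $|I|$ for the $\ell_1$ length of a segment $I$, and ``length'' always means $\ell_1$ length.

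Let $\Omega_{m,n}$ be the set of triangulations of $[0,n]\times[0,m]$, that is, of maximal noncrossing families of edges in this rectangle. Every noncrossing family of edges in the rectangle extends to a triangulation. Every triangulation has $3mn+m+n\le5mn$ edges, of which fewer than $3mn$ are interior. By Anclin's theorem \cite{Anclin},
\begin{equation}\label{eq:anclin}
|\Omega_{m,n}|\le8^{mn}.
\end{equation}
We put $|\sigma|=\sum_{e\in\sigma}|e|$ and $\ell^*_{m,n}=\max\{|\sigma|:\sigma\in\Omega_{m,n}\}$.

\subsection{Weighted triangulations and Glauber dynamics}

The Gibbs distribution on $\Omega_{m,n}$ is $\mu(\sigma)=\lambda^{|\sigma|}/Z$. For $\lambda>1$ we have $Z\ge\lambda^{\ell^*_{m,n}}$, so \eqref{eq:anclin} gives
\begin{equation}\label{eq:tail}
\mu\bigl(|\sigma|<\ell^*_{m,n}-r\bigr)\le8^{mn}\lambda^{-r},\qquad r>0.
\end{equation}

The set of midpoints of the edges is the same in every triangulation. One step of the Glauber dynamics chooses one of these midpoints uniformly. If the edge there is a diagonal of the parallelogram formed by its two triangles, let $\sigma'$ be obtained by switching to the other diagonal, and move to $\sigma'$ with probability $\mu(\sigma')/(\mu(\sigma)+\mu(\sigma'))$. In all other cases the state is unchanged. The chain is irreducible and reversible with respect to $\mu$; see \cite[Section 2]{CMSS}. The mixing time $\tmix$ is the first time at which the law of the chain is within total variation distance $1/4$ of $\mu$ from every initial state.

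\subsection{The order parameter}\label{sec:order}

Let $Q=[0,1]^2$, and let $\cS$ be the compact space of closed segments in $Q$, single points included, with the Hausdorff metric. For $\sigma\in\Omega_{m,n}$ with $m\le n$, define the measure
\[
\nu_\sigma=n^{-2}\sum_{e\in\sigma}\delta_{e/n}
\]
on $\cS$. Its total mass is at most $5$. For a finite measure $\nu$ on $\cS$ let $\ell(\nu)=\int|I|\,\nu(dI)$, so that $|\sigma|=n^3\ell(\nu_\sigma)$.

Write $[a,b,c]=\det(b-a,c-a)$ and $r_+=\max(r,0)$. If $I\in\cS$ has endpoints $a,b$ and $S\in\cS$ has endpoints $c,d$, set
\[
\chi(I,S)=\min\bigl\{(-[a,b,c]\,[a,b,d])_+,\ (-[c,d,a]\,[c,d,b])_+\bigr\}.
\]
This is a continuous function with values in $[0,1]$, and it is positive exactly when $I$ and $S$ cross.

Let $\cS_+$ and $\cS_-$ be the sets of segments in $Q$ of length at least $17/12$ with positive and negative slope, respectively. Both are compact. Define
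\[
X_\pm(\nu)=\min_{S\in\cS_\pm}\int\chi(I,S)\,\nu(dI),\qquad M(\nu)=X_-(\nu)-X_+(\nu).
\]
The functions $\chi(\cdot,S)$, $S\in\cS_\pm$, form compact subsets of $C(\cS)$. Hence $X_\pm$ and $M$ are continuous under weak convergence, as is $\ell$.

We write $X_\pm(\sigma)$ and $M(\sigma)$ for the values at $\nu_\sigma$. The reflection $(x,y)\mapsto(n-x,y)$ preserves $\mu$ and exchanges $X_+$ with $X_-$. Also, if $\tau$ is obtained from $\sigma$ by replacing $k$ edges, then
\begin{equation}\label{eq:lip}
|M(\sigma)-M(\tau)|\le2k/n^2 .
\end{equation}

\section{Structural properties}

In this section we bound the total length from below and from above in terms of one constant.

\subsection{The packing constant}

For a family $\cE$ of edges, let $H(\cE)$ be the sum of the lengths of their projections on the horizontal axis. Let $H_{m,n}$ be the maximum of $H(\cE)$ over noncrossing families of interior edges of $[0,n]\times[0,m]$, and define
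\begin{equation}\label{eq:kappa}
\kappa=\sup_{m,n\ge1}\frac{H_{m,n}}{m(n+1)^2}.
\end{equation}
Counting edges gives $\kappa\le3$. In a strip of height one, join $(0,0)$ to $(i,1)$ for $1\le i\le n$, and join $(n,1)$ to $(i,0)$ for $1\le i<n$. This shows that $H_{1,n}\ge n^2$, and so $\kappa\ge1$.

Our first lemma says that an efficient pattern of fixed size can be reproduced at every large scale.

\begin{lemma}\label{lem:fekete}
We have $H_{m,n}/(mn^2)\to\kappa$ as $\min(m,n)\to\infty$.
\end{lemma}

\begin{proof}
The upper bound is immediate from \eqref{eq:kappa}. For the lower bound, fix $a,b\ge1$ and a family $\cP$ in $[0,b]\times[0,a]$ that attains $H_{a,b}$. Let $k=\lfloor n/(b+1)\rfloor$, and consider the lattice automorphism
\[
\gamma(x,y)=(kx+y,\,x).
\]
For integers $0\le i<\lfloor k/a\rfloor$ and $0\le j\le m-b$, the copy $\gamma\cP+(ia,j)$ consists of interior edges of the parallelogram
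\[
\{(x,y):\ j\le y\le j+b,\quad ia-kj\le x-ky\le(i+1)a-kj\}.
\]
Since $(i+1)a\le k$, these parallelograms have disjoint interiors and lie in $[0,k(b+1)]\times[0,m]$. The copies therefore form a noncrossing family of interior edges of $[0,n]\times[0,m]$. An edge of $\cP$ with horizontal extent $r$ is mapped to one with horizontal extent at least $kr-a$. Hence, for large $m$ and $n$,
\[
H_{m,n}\ge(m-b+1)\lfloor k/a\rfloor\bigl(kH_{a,b}-a|\cP|\bigr)=(1+o(1))\,mn^2\,\frac{H_{a,b}}{a(b+1)^2}.
\]
Now take the supremum over $a$ and $b$.
\end{proof}

The same constant controls trapezoids, however their top and bottom sides are slanted.

\begin{lemma}\label{lem:trap}
Let $K$ be a trapezoid with vertices in $\Z^2$ and two vertical sides, of lengths $h_1$ and $h_2$, at distance $w$ from each other. Every noncrossing family $\cE$ of edges in the interior of $K$ satisfies
\[
H(\cE)\le\kappa\,(w+1)^2\,\frac{h_1+h_2}2 .
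\]
\end{lemma}

\begin{proof}
The half-turn about the midpoint of the top side of $K$ preserves $\Z^2$. Together with its image, $K$ forms a parallelogram with vertical sides of length $h_1+h_2$. A vertical stack of $j$ such parallelograms carries $2j$ copies of $\cE$. It fits in a lattice rectangle of width $w$ and height $j(h_1+h_2)+O(1)$, where the error term depends only on $K$. Apply \eqref{eq:kappa}, divide by $2j$ and let $j\to\infty$.
\end{proof}

\subsection{Long triangulations}

We now fill the square with efficient strips parallel to its diagonal.

\begin{proposition}\label{prop:lower}
We have $\liminf_{n\to\infty}\ell^*_{n,n}/n^3\ge4\kappa/3$.
\end{proposition}

\begin{proof}
Fix $k\ge2$. Let $m=\lfloor n/k\rfloor$, and let $w_j=n-jm$ for $1\le j<k$. The map $(x,y)\mapsto(x,\,x+y+(j-1)m)$ preserves $\Z^2$ and sends $[0,w_j]\times[0,m]$ onto
\[
\{(x,y):\ 0\le x\le w_j,\quad(j-1)m\le y-x\le jm\}\subset[0,n]^2 .
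\]
It sends an edge with horizontal extent $r$ to an edge of length at least $2r-m$. A family attaining $H_{m,w_j}$ has fewer than $3mn$ edges, so its image has total length at least $2H_{m,w_j}-3m^2n$.

These $k-1$ parallelograms and their mirror images in the line $y=x$ have disjoint interiors. Extend the union of the corresponding families to a triangulation. By Lemma~\ref{lem:fekete},
\[
\liminf_{n\to\infty}\frac{\ell^*_{n,n}}{n^3}\ge\frac{4\kappa}k\sum_{j=1}^{k-1}\Bigl(1-\frac jk\Bigr)^2-\frac6k .
\]
The right-hand side tends to $4\kappa/3$ as $k\to\infty$.
\end{proof}

\subsection{Scaling limits and leaves}

A \emph{limit measure} is a weak limit $\nu$ of measures $\nu_{\sigma_k}$, where $\sigma_k\in\Omega_{m_k,n_k}$, $m_k\le n_k$ and $n_k\to\infty$. By compactness, every such sequence has a convergent subsequence. Crossing is an open condition, so no two segments in $\supp\nu$ cross.

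Fix a limit measure $\nu$. Given a line, take the union of the relative interiors of all nondegenerate segments of $\supp\nu$ that lie on it. The connected components of this set, as the line varies, are the \emph{leaves} of $\nu$. They are pairwise disjoint open segments, and each nondegenerate segment of $\supp\nu$ lies in the closure of a leaf.

Call $S\in\cS$ \emph{free} if it crosses no segment of $\supp\nu$. Every point of a leaf is interior to a segment of $\supp\nu$ on the same line. Therefore:
\begin{equation}\label{eq:free}
\text{the closure of a leaf is free, and a free segment crosses no leaf.}
\end{equation}
Note also that $X_\pm(\nu)=0$ if and only if $\cS_\pm$ contains a free segment.

We record one fact that settles all measurability questions below. The set $\cG$ of nondegenerate closed segments contained in leaves is $\sigma$-compact. Indeed, $J\in\cG$ if and only if the following holds for some $r\ge2$: we have $|J|\ge1/r$, and there are $r$ segments of $\supp\nu$ of length at least $1/r$, collinear with $J$, that still cover $J$ after each is shrunk about its midpoint by the factor $1-1/r$. For each $r$ this condition defines a compact set. In particular, we may define
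\[
\alpha(s)=\text{the area of the union of all leaves of length greater than }s .
\]

\begin{proposition}\label{prop:upper}
Every limit measure satisfies $\ell(\nu)\le\kappa\int_0^2\alpha(s)\,ds$.
\end{proposition}

\begin{proof}
We first treat leaves with slope in $[0,\infty]$, which we call \emph{rising}. We use the coordinates $(u,y)$ with $u=x+y$, and refer to $y$ as the height. This change of coordinates preserves the lattice and areas. A rising segment is the graph of an affine function over an interval of values of $u$, and its length equals the length of this interval.

Let $K$ be a closed trapezoid with two sides on the lines $u=u_0$ and $u=u_0+w$, and let $h$ be the average vertical extent of these two sides. We claim that
\begin{equation}\label{eq:limtrap}
\int_{\{I\subset K,\ I\text{ rising}\}}|I|\,\nu(dI)\le\kappa w^2h .
\end{equation}
Take a slightly larger trapezoid $K'$ of the same kind, with parameters $w'$ and $h'$, whose interior contains $K$. Then $n_kK'$ lies in the interior of a lattice trapezoid with parameters $n_kw'+O(1)$ and $n_kh'+O(1)$. Let $|u(I)|$ denote the extent of $I$ in the coordinate $u$. By Lemma~\ref{lem:trap}, the integral of $|u(I)|$ against $\nu_{\sigma_k}$ over the open set $\{I\subset\operatorname{int}K'\}$ is at most $\kappa w'^2h'+o(1)$. Letting $k\to\infty$ and then shrinking $K'$ to $K$ proves \eqref{eq:limtrap}.

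Now fix $\e\in(0,1)$, and consider a rising leaf of length greater than $\sqrt\e+2\e$. Let $a$ and $b$ be the smallest and largest multiples of $\e$ in its open $u$-interval. We call $(a,b)$ the \emph{class} of the leaf, and its part over $[a,b]$ its \emph{core}. Then $b-a>\sqrt\e$, and the leaf lies over $[a-\e,b+\e]$. There are finitely many classes.

Fix a class. Label each of its leaves by its height $\tau$ at $u=(a+b)/2$, and let $T\subset\R$ be the set of labels. This set is Borel. Indeed, it consists of the heights of the rising leaves that extend over $[a,b]$, with the heights of those that extend over $[a-\e,b]$ or $[a,b+\e]$ removed, and each of these three sets is a continuous image of a $\sigma$-compact subset of $\cG$.

Let $f(\tau)$ and $g(\tau)$ be the heights at $u=a$ and $u=b$ of the leaf labeled $\tau$. The cores are disjoint, so $f$ and $g$ are increasing on $T$. Moreover $f(\tau)+g(\tau)=2\tau$. By linear interpolation we extend $f$ and $g$ to nondecreasing Lipschitz functions on $\R$ that satisfy the same identity. The section of the union of the cores at $u=(1-\theta)a+\theta b$ is the image of $T$ under $(1-\theta)f+\theta g$, so it has measure $\int_T((1-\theta)f'+\theta g')$. Integrating over $\theta\in[0,1]$ gives
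\begin{equation}\label{eq:cores}
\area(\text{union of the cores})=(b-a)\operatorname{Leb}(T).
\end{equation}

Put $\rho=\e/(b-a)\le\sqrt\e$. The line of the leaf labeled $\tau$ has height $(1+\rho)f(\tau)-\rho g(\tau)$ at $u=a-\e$, and height $(1+\rho)g(\tau)-\rho f(\tau)$ at $u=b+\e$. As $\tau$ ranges over an interval $J$, the oscillations of these two quantities add up to at most $2(1+2\rho)\operatorname{Leb}(J)$. So the leaves with labels in $J$ lie in a trapezoid with
\[
w=(1+2\rho)(b-a),\qquad h\le(1+2\rho)\operatorname{Leb}(J).
\]
Cover $T$ by countably many intervals whose total measure is arbitrarily close to $\operatorname{Leb}(T)$, and apply \eqref{eq:limtrap} to each. By \eqref{eq:cores}, the segments lying in closures of leaves of this class contribute to $\ell(\nu)$ at most
\[
\kappa(1+2\sqrt\e)^3\,(b-a)\cdot\area(\text{union of the cores}).
\]

Leaves of negative slope are treated in the same way, with $u=x-y$. All cores are disjoint, and a core of class $(a,b)$ lies in a leaf of length greater than $b-a$. Hence the sum of $(b-a)\cdot\area(\text{union of the cores})$ over all classes of both kinds is at most $\int_0^2\alpha(s)\,ds$. The segments of $\supp\nu$ not yet counted have length at most $\sqrt\e+2\e$. Thus
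\[
\ell(\nu)\le\kappa(1+2\sqrt\e)^3\int_0^2\alpha(s)\,ds+5(\sqrt\e+2\e),
\]
and we let $\e\to0$.
\end{proof}

\section{Long segments in the unit square}

We next estimate how much of $Q$ can be covered by long leaves. The \emph{excess} of a segment $I\in\cS$ is $|I|-1$. A segment of positive excess is neither horizontal nor vertical. If its horizontal and vertical extents are $p$ and $q$ and its excess is at least $t$, then
\begin{equation}\label{eq:pq}
pq=(p+q-1)+(1-p)(1-q)\ge t+(1-p)(1-q).
\end{equation}
The segment cuts its bounding rectangle into a \emph{lower triangle} and an \emph{upper triangle}, each of area $pq/2\ge t/2$.

We say that a family of segments \emph{avoids area} $\beta$ if there are at most three convex polygons in $Q$, of total area at least $\beta$, whose interiors are disjoint from each other and from all the segments.

\subsection{Segments of arbitrary slope}

\begin{lemma}\label{lem:two}
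Let $0<t<1$. A nonempty finite family of disjoint segments in $\cS$, each of excess at least $t$, avoids area $t$.
\end{lemma}

\begin{proof}
Some member $S$ of the family has no point of another member vertically below it. This is a case of a theorem of Guibas and Yao \cite{GY}, and we recall the argument. Call a segment exposed if no other segment passes below its left endpoint. The lowest of the leftmost endpoints belongs to an exposed segment. Let $S$ be an exposed segment whose left endpoint is farthest to the right. Suppose another segment passes below $S$, and let $x_0$ be the smallest abscissa at which this happens. Then $x_0$ is to the right of the left endpoint of $S$, and every segment below $S$ at $x_0$ starts at $x_0$. The lowest of these is exposed, which contradicts the choice of $S$.

In the same way, some member $S'$ has no point of another member vertically above it. The interiors of the lower triangle of $S$ and the upper triangle of $S'$ miss all the segments. They also miss each other, since otherwise $S'$ would pass below $S$.
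\end{proof}

\subsection{Segments in the presence of an obstacle}

A long segment of negative slope leaves much less room for long segments of positive slope. The next lemma is sharp, as one sees by taking $N$ from $(0,1)$ to $(1,1-h)$ and a fan of segments starting near the origin.

\begin{lemma}\label{lem:obstacle}
Let $t,h\in(1/3,1)$, and let $N\in\cS$ have negative slope and excess at least $h$. Let $\cF\subset\cS$ be a nonempty finite family of disjoint segments of positive slope and excess at least $t$, none of which crosses $N$. Then $t+h\le1$, and $\cF$ avoids area
\begin{equation}\label{eq:obst}
\frac{t+h}2+\frac t{2(1-h)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $U=x+y$ and $W=x-y$, and write $(x_Z,y_Z)$ for the coordinates of a point $Z$. Let $P$ be the upper left endpoint of $N$ and $R$ the lower right one, so that $W(R)-W(P)\ge1+h$. Put $d=1+W(P)=x_P+(1-y_P)$. After a half-turn of $Q$ if necessary, we may assume that $d\le1-W(R)$. Then
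\begin{equation}\label{eq:N}
d\le\frac{1-h}2<\frac13,\qquad W(P)<-\frac23,\qquad W(R)\ge h+d,\qquad|U(P)-1|\le d .
\end{equation}

A member of $\cF$ has $U<2/3$ at its lower endpoint and $U>4/3$ at its upper endpoint. Since $|W|\le\min(U,2-U)$ in $Q$, we have $|W|<2/3$ on every member of $\cF$. In the coordinates $(U,W)$, each member is the graph of a $1$-Lipschitz function on an interval containing $U=1$. Let $L$ be the member with the smallest value of $W$ at $U=1$, and $L'$ the member with the largest.

Let $\mathcal C$ be the open quadrant $\{x<0,\ y>0\}=\{W<-|U|\}$. We first show that
\begin{equation}\label{eq:cone}
\text{no member of $\cF$ meets $L+\mathcal C$ or $L'-\mathcal C$.}
\end{equation}
Let $L$ be the graph of $\varphi$. Suppose that a member, the graph of $\psi$, meets $L+\mathcal C$. Then $\psi(u_1)<\varphi(u_0)-|u_1-u_0|$ for some $u_0,u_1$. The median $u_*$ of $u_0$, $u_1$ and $1$ lies in the domains of both functions, and it lies between $u_0$ and $u_1$. So the Lipschitz property gives $\psi(u_*)<\varphi(u_*)$. As $\psi(1)\ge\varphi(1)$, the two segments are distinct and intersect, a contradiction. The argument for $L'$ is symmetric.

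Let $K=(L+\overline{\mathcal C})\cap Q$, and let $\Delta$ be the lower triangle of $L'$. The interior of $K$ lies in $L+\mathcal C$, and that of $\Delta$ lies in $L'-\mathcal C$. By \eqref{eq:cone} both miss $\cF$. They are also disjoint, because a common point would give a point of $L'$ in $L+\mathcal C$.

We have $\area(\Delta)\ge t/2$. Let $A$ and $B$ be the lower and upper endpoints of $L$, and let $p,q$ be its extents. For $Z=A$ and for $Z=B$, the polygon $K$ contains the upper triangle of $L$ together with the rectangle $[0,x_Z]\times[y_Z,1]$, and these two sets have disjoint interiors. Thus
\begin{equation}\label{eq:K}
\area(K)\ge\frac{pq}2+x_Z(1-y_Z),\qquad Z\in\{A,B\}.
\end{equation}
We shall also use that $x_Z(1-y_Z)\ge W(Z)$ for every $Z\in Q$.

\smallskip
\emph{Case 1: $W\ge h$ at an endpoint of $L$.} By \eqref{eq:K}, $\area(K)\ge t/2+h$, so $\cF$ avoids area $t+h$. In particular $t+h\le1$. This inequality is equivalent to $t/(1-h)\le t+h$, so $t+h$ is at least \eqref{eq:obst}.

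\smallskip
\emph{Case 2: $W<h$ on $L$.} Now $W(P)<W<W(R)$ on $L$, so any point of $L$ on the line of $N$ is interior to $N$. Since $L$ does not cross $N$, it lies in a closed half-plane bounded by this line. The reflection $(x,y)\mapsto(1-y,1-x)$ preserves $W$ and the signs of slopes, and sends $U$ to $2-U$. Applying it if necessary, we may assume that $L$ lies below the line of $N$.

The point of $N$ with the same value of $W$ as $B$ is then $B+(r,r)$ for some $r\ge0$. Hence $x_B\le x_R$, and $N$ contains a point with $U>4/3>U(P)$. So $U$ increases along $N$ from $P$ to $R$. The line of $N$ therefore has the equation $y=1-D(x)$, where $D$ is affine with slope in $(0,1)$. Write $D_B=D(x_B)$ and $D_R=D(x_R)=1-y_R$. Since $x_B>1/3>x_P$, the point $Y=(x_B,1-D_B)$ lies on $N$. It satisfies $y_Y\ge y_B$, and so $U(Y)\ge1+t$.

We claim that
\begin{equation}\label{eq:DB}
D_B\ge hx_B .
\end{equation}
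By \eqref{eq:N}, $U(R)=2x_R-W(R)\le2-h-d$. At the midpoint of $N$ we thus have $U\le(3-h)/2<4/3$, so $Y$ lies between the midpoint and $R$. The affine function $F=1-y-hx$ satisfies
\[
F(P)\ge-hx_P\ge-d,\qquad F(R)=(1+h)(1-x_R)+W(R)-h\ge d .
\]
It is therefore nonnegative at the midpoint of $N$ and at $R$, and hence at $Y$. This proves \eqref{eq:DB}. Since $U(Y)\ge1+t$ means that $x_B\ge t+D_B$, we obtain
\begin{equation}\label{eq:DB2}
x_B\ge\frac t{1-h},\qquad D_B\ge\frac{ht}{1-h}.
\end{equation}
In particular $t+h\le1$.

Our third polygon is the region above $N$ and to the right of $B$,
\[
V=\{(x,y):\ x_B\le x\le x_R,\ \ 1-D(x)\le y\le1\}.
\]
Let us check that its interior misses $\cF$. Every point of $Q$ on or above the line of $N$ has $U>2/3$. For $x\ge x_P$ this is because $U$ increases along the line, and for $x<x_P$ it is because $y\ge y_P>2/3$. So the lower endpoint of each member of $\cF$ is strictly below the line. A member that reached the interior of $V$ would cross the line at a point with $x<x_R$ and $W>-2/3>W(P)$. Such a point is interior to $N$, which is impossible.

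The interior of $V$ misses $K$, since $x\le x_B$ on $K$. It also misses the interior of $\Delta$, since the point of $L'$ vertically above a common point would be interior to $V$.

It remains to add up the areas. We have $p\le x_B$, $q\le y_B$ and $1-y_B\ge D_B$. So \eqref{eq:pq} and \eqref{eq:K} give
\[
\area(K)\ge\frac t2+\frac{(1-x_B)D_B}2+x_BD_B=\frac t2+\frac{(1+x_B)D_B}2 .
\]
Adding $\area(V)=(x_R-x_B)(D_B+D_R)/2$, we get
\[
\area(K)+\area(V)\ge\frac t2+\frac12\bigl[D_B+x_RD_R+(x_RD_B-x_BD_R)\bigr].
\]
Here $x_RD_R\ge W(R)\ge h+d$. Also $x_RD_B-x_BD_R=(x_R-x_B)D(0)\ge-d$, because $D(0)\ge D(x_P)-x_P\ge-d$. By \eqref{eq:DB2}, the total area of $\Delta$, $K$ and $V$ is at least
\[
t+\frac h2+\frac{ht}{2(1-h)},
\]
which equals \eqref{eq:obst}.
\end{proof}

\subsection{The dichotomy}

Fix a limit measure $\nu$. For $0<t<1$, let $a(t)=\alpha(1+t)$ be the area covered by leaves of excess greater than $t$. Write $a(t)=a_+(t)+a_-(t)$ according to the sign of the slope.

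\begin{corollary}\label{cor:area}
\textup{(i)} For $0<t<1$ we have $a(t)\le1-t$.

\textup{(ii)} Let $t,h\in(1/3,1)$. Suppose that there is a free segment of negative slope and excess at least $h$, and a leaf of positive slope and excess greater than $t$. Then $t+h\le1$ and
\[
a_+(t)\le1-\frac{t+h}2-2th .
\]
The same holds with the signs exchanged.
\end{corollary}

\begin{proof}
We may assume that there are leaves of the kind being counted. Among the closed segments of excess greater than $t$ contained in such leaves, choose a dense sequence $J_1,J_2,\dots$. For each $k$, replace those of $J_1,\dots,J_k$ that share a leaf by their convex hull. This gives a finite disjoint family. Lemma~\ref{lem:two} applies to it in case (i), and by \eqref{eq:free} Lemma~\ref{lem:obstacle} applies in case (ii).

Along a subsequence, the resulting convex polygons converge in the Hausdorff metric to at most three convex sets, and their areas converge. A point interior to a limit set is interior to the approximating polygons for all large $k$. So the interiors of the limit sets are disjoint from each other and from every $J_i$. By density they miss all the leaves being counted. This proves (i), and (ii) follows using $1/(1-h)\ge4h$.
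\end{proof}

\begin{proposition}\label{prop:dich}
If a limit measure satisfies $\ell(\nu)\ge(\frac43-\frac1{2500})\kappa$, then exactly one of $X_+(\nu)$ and $X_-(\nu)$ is zero.
\end{proposition}

\begin{proof}
Since $\alpha\le1$, Proposition~\ref{prop:upper} gives
\begin{equation}\label{eq:need}
\int_0^1a(t)\,dt\ge\frac13-\frac1{2500}.
\end{equation}

Suppose first that neither quantity is zero. By \eqref{eq:free}, every leaf then has excess less than $5/12$. By Corollary~\ref{cor:area}(i),
\[
\int_0^1a(t)\,dt\le\int_0^{5/12}(1-t)\,dt=\frac13-\frac1{288},
\]
which contradicts \eqref{eq:need}.

Suppose next that both are zero. Let $g_\pm$ be the supremum of $5/12$ and the excesses of all leaves whose slope has sign $\pm$. For every $h<g_\pm$ there is a free segment with slope of sign $\pm$ and excess at least $h$: either a free element of $\cS_\pm$, or the closure of a leaf.

We have $g_++g_-\le1$. This is clear if both equal $5/12$, and otherwise it follows from Corollary~\ref{cor:area}(ii). Moreover $a_\pm(t)=0$ for $t\ge g_\pm$, and
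\[
a_\pm(t)\le1-\frac{t+g_\mp}2-2tg_\mp\qquad\text{for }\tfrac13<t<g_\pm .
\]
If there is a leaf of the relevant sign with excess greater than $t$, this is Corollary~\ref{cor:area}(ii) with $h\uparrow g_\mp$. If there is none, it holds because $t+g_\mp\le1$ makes the right-hand side nonnegative.

Put $v_\pm=g_\pm-\frac13\ge\frac1{12}$, $\Sigma=v_++v_-$ and $\Pi=v_+v_-$. Integrating,
\[
\int_{1/3}^1a_\pm(t)\,dt\le\frac49v_\pm-\frac7{12}v_\pm^2-\frac76\Pi-v_\pm\Pi .
\]
We add the two bounds, and use $\Pi\ge\frac1{12}(\Sigma-\frac1{12})$, which follows from $(v_+-\frac1{12})(v_--\frac1{12})\ge0$. This gives
\begin{align*}
\int_{1/3}^1a(t)\,dt&\le\frac49\Sigma-\frac7{12}\Sigma^2-\Bigl(\frac76+\Sigma\Bigr)\Pi
\le\frac7{864}+\frac{17}{48}\Sigma-\frac23\Sigma^2\\
&\le\frac7{864}+\frac{289}{6144}=\frac1{18}-\frac{23}{55296}.
\end{align*}
By Corollary~\ref{cor:area}(i), the integral of $a$ over $(0,1/3)$ is at most $5/18$. Since $23/55296>1/2500$, we again contradict \eqref{eq:need}.
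\end{proof}

\section{Symmetry breaking for $\lambda>1$}

We now return to finite triangulations. The following theorem involves no randomness.

\begin{theorem}\label{thm:det}
Let $\Gamma_{m,n}$ be the set of $\sigma\in\Omega_{m,n}$ with $|\sigma|\ge\ell^*_{m,n}-n^3/3000$. There is $c_0\in(0,1)$ such that the following holds for every $\e>0$. If $n$ is large enough, $(1-10^{-5})n\le m\le n$ and $\sigma\in\Gamma_{m,n}$, then
\[
|M(\sigma)|\ge c_0\qquad\text{and}\qquad\min\{X_+(\sigma),X_-(\sigma)\}\le\e .
\]
\end{theorem}

\begin{proof}
Consider any sequence $\sigma_k\in\Gamma_{m_k,n_k}$ with $n_k\to\infty$ and $m_k$ in the stated range. Pass to a subsequence along which $\nu_{\sigma_k}$ converges to a limit measure $\nu$. We have $\ell^*_{m,n}\ge\ell^*_{m,m}$ and $\kappa\ge1$, so Proposition~\ref{prop:lower} gives
\[
\ell(\nu)\ge\frac{4\kappa}3(1-10^{-5})^3-\frac1{3000}\ge\Bigl(\frac43-\frac1{2500}\Bigr)\kappa .
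\]
By Proposition~\ref{prop:dich}, $M(\nu)\ne0$ and $\min\{X_+(\nu),X_-(\nu)\}=0$.

If no $c_0$ satisfied the first inequality for all large $n$, we could choose the sequence with $M(\sigma_k)\to0$. If the second inequality failed for some $\e$ and arbitrarily large $n$, we could choose it with $\min\{X_+(\sigma_k),X_-(\sigma_k)\}>\e$. Each of these contradicts the continuity of $X_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Let $\theta=\min\{1/3000,\e^3/4\}$. By \eqref{eq:tail}, for large $n$ we have $|\sigma|\ge\ell^*_{n,n}-\theta n^3$ with probability at least $1-e^{-cn^3}$, where $c=\frac12\theta\log\lambda$. Assume that this event occurs. Part (a) follows from Theorem~\ref{thm:det} and the reflection symmetry of $\mu$. Part (b) follows from Proposition~\ref{prop:lower} and $\kappa\ge1$.

For part (c), let $B$ be a lattice square of side $r\ge\e n$, and let $\cE$ be the set of edges of $\sigma$ that meet its interior. Delete $\cE$, insert the interior edges of a longest triangulation of $B$, and extend the result to a triangulation. By Proposition~\ref{prop:lower}, the inserted edges have total length at least $\ell^*_{r,r}-4r\ge\frac54\e^3n^3$ when $n$ is large. The new triangulation has length at most $\ell^*_{n,n}$, so
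\[
\sum_{e\in\cE}|e|\ge\tfrac54\e^3n^3-\theta n^3\ge\e^3n^3 .
\]
There are at most $5n^2$ edges, so those shorter than $\e^3n/10$ contribute at most $\e^3n^3/2$ to this sum. Each of the others contributes at most $2n$, and hence there are at least $\e^3n^2/4$ of them.
\end{proof}

\section{Bounds on the mixing time for $\lambda>1$}

We prove Theorem~\ref{thm:mix} with $\delta=\min\{10^{-5},c_0/2\}$. Throughout, $n$ is large enough that $\delta n^2\ge1$ and the first inequality of Theorem~\ref{thm:det} applies. Neither condition involves $\lambda$.

\subsection{The lower bound}

Define the two phases and the remainder by
\[
\Omega^\pm=\{\sigma\in\Omega_{m,n}:\pm M(\sigma)\ge c_0\},\qquad\Omega^0=\Omega_{m,n}\setminus(\Omega^+\cup\Omega^-).
\]
By Theorem~\ref{thm:det} and \eqref{eq:tail},
\[
\mu(\Omega^0)\le\eta:=8^{n^2}\lambda^{-n^3/3000}.
\]
We show that $\tmix\ge1/(12\eta)$. This is trivial if $\eta>1/3$, so assume $\eta\le1/3$. By symmetry $\mu(\Omega^+)=\mu(\Omega^-)$, and hence $1/3\le\mu(\Omega^+)\le1/2$.

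Let $(\sigma^t)$ be any Markov chain with stationary distribution $\mu$ that changes at most $\delta n^2$ edges per step. Start it from $\mu(\cdot\mid\Omega^+)$. The initial law is at most $3\mu$ pointwise, and by stationarity so is the law of $\sigma^t$ for every $t$. By \eqref{eq:lip}, the chain cannot go from $\Omega^+$ to $\Omega^-$ in one step. So it can leave $\Omega^+$ only by entering $\Omega^0$, and
\begin{equation}\label{eq:exit}
\mathbb P\bigl(\sigma^s\notin\Omega^+\text{ for some }s\le t\bigr)\le3t\eta .
\end{equation}
The total variation distance from $\mu$ at time $t$ is therefore at least $\frac12-3t\eta$, which exceeds $1/4$ for $t<1/(12\eta)$. By convexity the same is true for some deterministic initial state. This proves the lower bound.

\medskip
\emph{Note}: Inequality \eqref{eq:exit} shows that slow mixing is not caused by rare initial states. For fixed $\lambda>1$, the dynamics started in equilibrium stays in its initial phase for $\exp(\Omega(n^3))$ steps with high probability.

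\subsection{The upper bound}

Every triangulation has length at most $10n^3$, so by \eqref{eq:anclin}
\[
\mu_*:=\min_\sigma\mu(\sigma)\ge8^{-n^2}\lambda^{-10n^3}.
\]
If $\sigma$ and $\sigma'$ differ by a flip, the stationary flow from $\sigma$ to $\sigma'$ is at least
\[
\frac1{5n^2}\cdot\frac{\mu(\sigma)\mu(\sigma')}{\mu(\sigma)+\mu(\sigma')}\ge\frac{\mu_*}{10n^2}.
\]
The chain is irreducible, so its conductance $\Phi$ is at least $\mu_*/(10n^2)$. The update at a given midpoint is an orthogonal projection in $L^2(\mu)$, so the transition matrix has nonnegative spectrum. For such a reversible chain, the Cheeger inequality and the spectral bound on mixing give $\tmix\le1+2\Phi^{-2}\log(4/\mu_*)$; see \cite[Chapters 12 and 13]{LP}. Therefore
\[
\tmix\le1+800\,n^4\mu_*^{-3}\le e^{Cn^2}\lambda^{30n^3}.
\]
This completes the proof of Theorem~\ref{thm:mix}. \qed

\section{Future work}

We end with some questions that the proof leaves open.
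\begin{enumerate}
\item[(1)] For which aspect ratios does Conjecture~\ref{conj}(b) hold? Our bounds treat a fan of leaves as if it could be filled as efficiently as a parallel family. In a long rectangle the gain from tilting the edges is small, so one would need to know the true efficiency of fans.
\item[(2)] What is $\kappa$, and does $\ell^*_{n,n}/n^3$ converge? Propositions~\ref{prop:lower} and~\ref{prop:upper} and Corollary~\ref{cor:area}(i) place all its limit points in $[\frac43\kappa,\frac32\kappa]$. It would also be interesting to know whether each of the two phases has a single limit shape, or splits further.
\item[(3)] For $\lambda=e^{\beta/n}$, length and entropy are both of order $n^2$ in the exponent. Our proof gives symmetry breaking and $\tmix=\exp(\Theta(n^2))$ when $\beta$ is a large constant. Is there a positive threshold in $\beta$ below which macroscopic edges disappear?
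\item[(4)] Polynomial mixing on the square for all $\lambda<1$, and at $\lambda=1$, remains open.
\end{enumerate}

\end{document}
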